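\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[Poisson--Laguerre percolation at low intensity]{The uniqueness threshold of hyperbolic Poisson--Laguerre percolation at low intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}


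\keywords{Poisson--Laguerre tessellations, ideal Poisson--Voronoi tessellation, percolation, uniqueness threshold, hyperbolic geometry, stochastic geometry}

\begin{abstract}
We prove that the uniqueness threshold of Poisson--Voronoi percolation in three-dimensional hyperbolic space converges, as the intensity tends to zero, to the uniqueness threshold of the ideal Poisson--Voronoi tessellation. The same limit arises for every Poisson--Laguerre tessellation with compactly supported weights. In every dimension $d\geq3$ we show that all limit points lie between two thresholds of the ideal tessellation, and for $d=3$ we prove that these two thresholds coincide.
\end{abstract}

\maketitle

\section{Introduction}

In hyperbolic space, a Poisson--Voronoi tessellation does not become trivial when its intensity $\lambda$ tends to zero. The nuclei escape to the boundary, and the tessellation converges to the ideal Poisson--Voronoi tessellation of D'Achille, Curien, Enriquez, Lyons and \"Unel \cite{IPVT}, whose cells are all unbounded. Gusakova and Spanos \cite{GS} showed that the ordinary, sectional and ideal models are all Poisson--Laguerre tessellations, and Spanos \cite{Spanos} developed the theory of such tessellations for both signs of the curvature. Local characteristics, such as the face volume densities computed by D'Achille and Th\"ale \cite{DT}, pass to the ideal limit. It is much less clear whether the ideal tessellation also determines the global connectivity at low intensity.

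This question is naturally phrased in terms of percolation. Colour each cell black with probability $p$, and let $p_u(\lambda)$ be the threshold for the existence of exactly one unbounded black cluster. Benjamini and Schramm \cite{BS} proved that $p_u(\lambda)\to1$ as $\lambda\downarrow0$ in the hyperbolic plane, and Hansen and M\"uller \cite{HM} found the rate. Greb\'ik and Recke \cite{GR} proved that $p_u(\lambda)\to0$ in symmetric spaces of higher rank with property (T). The same holds for products of hyperbolic spaces \cite{DGKRW}.

For $\HH^d$ with $d\geq3$ neither extreme occurs. Answering a question from \cite{GR}, Irlbeck and M\"uller \cite{IM} showed that $p_u(\lambda)$ is bounded away from zero, and that the ideal tessellation has a positive uniqueness threshold. They also report an unpublished argument of D'Achille and Curien giving $p_u(\lambda)\leq1/2$. The high-intensity limit of $p_u(\lambda)$ was identified by B\"uhler, Dembin, Radhakrishnan and Severo \cite{BDRS}. At low intensity, to our knowledge, even the existence of a limit was open.

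Local convergence of the tessellations gives neither of the two required inequalities. Two clusters may be joined only far from any fixed window, and keeping them apart requires an unbounded white surface. Moreover, every ideal cell differs from its finite-intensity counterpart on an unbounded set.

In this paper we overcome both difficulties in $\HH^3$ and identify the limit. For $d\geq4$ we obtain the upper bound, and we reduce the lower bound to a statement about the ideal tessellation alone, which we do not prove.

\subsection{Main results}
Let $\HH^d$ have curvature $-1$, and let $\mu$ be a non-zero finite measure with compact support in $(0,\infty)$. Consider a Poisson process of weighted points $(v,h)$ with intensity measure $\Vol\otimes\,\mu$. The cell of $(v,h)$ is the set of $u\in\HH^d$ at which its power $h\cosh\dist(v,u)$ is minimal among all weighted points. The resulting Laguerre diagram $\mathcal L^d(\mu)$ is almost surely a locally finite tessellation with bounded convex cells \cite[Theorem~1.1]{Spanos}.

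We colour the closed cells independently, black with probability $p$ and white otherwise. A \emph{cluster} is a connected component of the union of the black cells. We set
$$
p_u^d(\mu):=\inf\{p:\text{almost surely there is exactly one unbounded cluster}\}.
$$
Let $p_u^{d,*}$ be the same threshold for the ideal Poisson--Voronoi tessellation, whose definition is recalled in Section~\ref{sec:coord}. There, uniqueness means that the black set is connected.

\begin{theorem}\label{thm:main}
For every non-zero finite measure $\mu$ with compact support in $(0,\infty)$,
$$
\lim_{\lambda\downarrow0}p_u^3(\lambda\mu)=p_u^{3,*}.
$$
\end{theorem}

For $K>1$, let $\pi_p(K)$ be the probability that, in the ideal tessellation, a black path joins two given closed half-spaces at distance $\log K$. This is non-increasing in $K$ and non-decreasing in $p$. We define the \emph{separation threshold}
$$
p_s^{d,*}:=\sup\Bigl\{p:\lim_{K\to\infty}\pi_p(K)=0\Bigr\}.
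$$
A related threshold for hyperbolic graphs was studied by Czajkowski \cite{Cz}.

\begin{theorem}\label{thm:general}
Let $d\geq3$ and let $\mu$ be as above. Then
$$
p_s^{d,*}\leq\liminf_{\lambda\downarrow0}p_u^d(\lambda\mu)\leq\limsup_{\lambda\downarrow0}p_u^d(\lambda\mu)\leq p_u^{d,*}.
$$
\end{theorem}

We deduce Theorem~\ref{thm:main} by proving that $p_s^{3,*}=p_u^{3,*}$. The choice $\mu=\delta_1$ gives the following.

\begin{corollary}
The uniqueness threshold of Poisson--Voronoi percolation of intensity $\lambda$ in $\HH^3$ converges, as $\lambda\downarrow0$, to that of the ideal Poisson--Voronoi tessellation.
\end{corollary}

The lower bound is proved in Section~\ref{sec:lower} by interpolating between ideal and ordinary power functions. Each modification is hidden beneath a white cell, and a covariance inequality shows that a small change of $p$ pays for all modifications together. The upper bound is proved in Section~\ref{sec:upper} by means of a local criterion for uniqueness, which rests on a theorem of Fr\k{a}czyk \cite{Fr}. In Section~\ref{sec:three} we show that, for $d=3$, ideal clusters hit any given path with probability bounded from below, however close to the boundary that path runs.

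\section{Preliminaries}

\subsection{Half-space coordinates}\label{sec:coord}
We use the model $\HH^d=\RR^{d-1}\times(0,\infty)$ and identify $\RR^{d-1}$ with its boundary plane. We write $y(u)$ for the height of $u$, $|\cdot|$ for the Euclidean norm and $D(u,r)$ for an open hyperbolic ball. For $a\in\RR^{d-1}$, the set $B(a,r):=\{u\in\HH^d:|u-a|\leq r\}$ is a hyperbolic half-space. A path \emph{crosses} $(a,r,R)$ if it contains points with $|u-a|\leq r$ and with $|u-a|\geq R$. We write $E\lra E'$ if a black path joins the sets $E$ and $E'$.

Let $\XX=\RR^{d-1}\times(0,\infty)$ carry the measure $\Lambda(\dd a\,\dd\rho)=\rho^{-d}\,\dd a\,\dd\rho$. We call $x=(a,\rho)\in\XX$ a \emph{nucleus} with \emph{cusp} $a$ and \emph{size} $\rho$, and put
$$
f_x(u):=\frac{|u-a|^2}{\rho}.
$$
The function $f_x/y$ is the exponential of a Busemann function, and $O_x:=\{f_x\leq y\}$ is a horoball. Isometries act on $\XX$ by permuting these horoballs, and they preserve $\Lambda$. The nuclei for which $f_x$ is below a given level somewhere on a given compact set have finite $\Lambda$-measure.

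The \emph{ideal model with intensities $(b,w)$} consists of independent Poisson processes of black and white nuclei with intensity measures $b\Lambda$ and $w\Lambda$. The cell of $x$ is the set where $f_x$ is minimal. These cells form the ideal Poisson--Voronoi tessellation and are all unbounded \cite{IPVT}. For $\theta>0$ we have $\theta f_{(a,\rho)}=f_{(a,\rho/\theta)}$. Hence
\begin{equation}\label{eq:scaling}
\begin{gathered}
\text{multiplying all functions of one colour by $\theta$ is equivalent to}\\
\text{multiplying the intensity of that colour by $\theta^{1-d}$.}
\end{gathered}
\end{equation}
In particular, the law of the black set depends only on the parameter $p=b/(b+w)$. The probability that a black path crosses $(a,r,R)$ is $\pi_p(R/r)$.

Multiplying all weights by a constant does not change a Laguerre diagram. We therefore assume that $\mu$ is supported in $[1/M,1]$.

\begin{lemma}\label{le:repr}
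Let $0<p<1$, $b=p/(1-p)$ and $m^{d-1}=(1-p)\lambda\int h^{1-d}\mu(\dd h)$. In the ideal model with intensities $(b,1)$, give the nuclei independent marks $h$ with law proportional to $h^{1-d}\mu(\dd h)$, and replace $f_x$ by
$$
f_x^m:=f_x+m^2h^2\rho.
$$
The resulting coloured diagram is $\mathcal L^d(\lambda\mu)$, coloured with parameter $p$.
\end{lemma}

\begin{proof}
For $v=(a,mh\rho)\in\HH^d$, the distance formula gives $f_x^m(u)=2m\,y(u)\,h\cosh\dist(v,u)$. Moreover, $\Vol(\dd v)=(mh)^{1-d}\Lambda(\dd x)$ for fixed $h$.
\end{proof}

The functions $f_x/y$ and $f^m_x/y$ are linear in the hyperboloid model. Consequently, an inequality between multiples of two of them defines a convex set.

\subsection{Pivotal nuclei and covariances}
We identify events with their indicators. An event is \emph{increasing} if it is preserved when black nuclei are added or white nuclei are deleted. We use the Mecke formula, the Harris--FKG inequality and the Russo formula for Poisson processes \cite[Chapters~4, 19 and~20]{LP}.

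A nucleus of the configuration is \emph{pivotal} for an event $G$ if its deletion changes $G$. For a set $Y$ of coloured nuclei, let $I(Y)$ be the expected number of pivotal nuclei in $Y$, and let $G_{-Y}$ be $G$ evaluated after deleting all nuclei in $Y$.

\begin{lemma}\label{le:delete}
If $Y$ has finite intensity measure $|Y|$, then $\PP(G\neq G_{-Y})\leq e^{|Y|}I(Y)$.
\end{lemma}

\begin{proof}
Insert the nuclei of $Y$ at independent uniform times $s\in[0,1]$. If $G\neq G_{-Y}$, then some insertion changes $G$. The configuration at time $s$ has density at most $e^{|Y|}$ with respect to the final one. By the Mecke formula, the expected number of such insertions is therefore at most $e^{|Y|}I(Y)$.
\end{proof}

Suppose that the configuration is split into finitely many independent coordinates. Let $\Inf_i(G)$ be the probability that resampling coordinate $i$ changes $G$. If an event $F$ is determined by a randomised algorithm which reveals coordinate $i$ with probability $\delta_i$, then
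$$
\Cov(F,G)\leq\sum_i\delta_i\Inf_i(G)
$$
for every event $G$. This is the two-function form of the inequality of O'Donnell, Saks, Schramm and Servedio \cite[Section~3]{OSSS}. We use it as follows.

\begin{lemma}\label{le:cov}
Let $F,G^0,G^1$ be increasing events with $0\leq G^1-G^0\leq F$ and $\EE F\leq1/2$. Then
$$
\EE[G^1-G^0]\leq2\sum_i\delta_i\Inf_i(G^1).
$$
\end{lemma}

\begin{proof}
We have $\Cov(F,G^1)=\Cov(F,G^0)+(1-\EE F)\,\EE[G^1-G^0]$, and $\Cov(F,G^0)\geq0$ by the Harris--FKG inequality.
\end{proof}

\section{Separation of half-spaces}\label{sec:lower}
In this section we show that separation of half-spaces in the ideal model persists at low intensity.

\subsection{The ideal model}
Fix positive intensities $(b,w)$, with parameter $p$. Let $\psi(K)$ be the probability that a black path crosses $(0,1,K)$ after all white nuclei of size greater than $K/2$ have been deleted. The function $\psi$ is non-increasing.

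\begin{lemma}\label{le:sum}
If $\pi_p(K)\to0$, then $\sum_{j\geq1}\psi(2^j)<\infty$.
\end{lemma}

\begin{proof}
Let $K$ be large. Except with probability $\exp(-cK^{(d-1)/4})$, there is a white nucleus with $|a|\leq K^{1/4}$ and $1\leq\rho\leq2$. Its function is at most $4\sqrt K$ on $B(0,1)$. A nucleus whose function is at most $4\sqrt K$ somewhere on $B(0,1)$ satisfies $|a|\leq1+2K^{1/4}\sqrt\rho$. Among these nuclei, $|a|>K$ forces $\rho>K$, and those with $\rho>K$ have measure at most $CK^{-(d-1)/4}$. Thus, except with probability $CK^{-1/4}$, deleting nuclei with $|a|>K$ or $\rho>K$ does not change the colouring of $B(0,1)$. By scaling,
\begin{equation}\label{eq:psi}
\psi(K)\leq\pi_p(\sqrt K)+CK^{-1/8}.
\end{equation}

A crossing of $(0,1,K^4)$ contains crossings of $(0,1,K)$ and $(0,K^3,K^4)$. Up to an error $CK^{-1/4}$, the first is determined by the nuclei with $|a|<K^2$. By inversion in the sphere of radius $K^2$, the second is determined, with the same error, by those with $|a|>K^2$. Independence gives
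$$
\pi_p(K^4)\leq2\pi_p(K)^2+CK^{-1/4}.
$$
For $K_n=2^{4^n}$ and large $n$, we obtain $\pi_p(K_{n+1})\leq\pi_p(K_n)/8+CK_n^{-1/4}$. Hence $\sum_n4^n\pi_p(K_n)<\infty$. By monotonicity, $\sum_j\pi_p(2^j)<\infty$, and \eqref{eq:psi} completes the proof.
\end{proof}

\subsection{Interpolating Laguerre diagrams}
The next proof is a differential comparison in the spirit of Aizenman and Grimmett \cite{AG}. The usual local modification is not available, because the regions in which the two models differ are unbounded. Lemma~\ref{le:cov} takes its place.

\begin{proposition}\label{prop:lower}
Let $0<p<p_s^{d,*}$. For all sufficiently small $\lambda$, the probability that a black path of $\mathcal L^d(\lambda\mu)$ crosses $(0,1,K)$ tends to zero as $K\to\infty$.
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{le:repr}. Choose $\varepsilon\in(0,1/4)$ such that, with $\theta=1+\varepsilon$, the ideal model with intensities
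\begin{equation}\label{eq:reference}
\bigl(be^{\varepsilon},\ (1-2\varepsilon)e^{-\varepsilon}\theta^{1-d}\bigr)
\end{equation}
has parameter below $p_s^{d,*}$. Let $\psi$ be the function of Lemma~\ref{le:sum} for this model, and fix $K_0\geq2$ with $\psi(K_0)\leq1/2$. Put $\sigma=m/\sqrt\varepsilon$, which we assume to be small. Constants may depend on $d,b,\varepsilon,M,K_0$, but on nothing else.

\emph{Step 1: the interpolation.}
Partition $\XX$ into \emph{boxes}, each the product of a cube of side $\sigma\ell$ with $[\ell,2\ell)$, where the \emph{scale} $\ell$ ranges over $2^{\mathbb Z}$. Every box $Q$ satisfies $\Lambda(Q)\leq\sigma^{d-1}$. We write $a_Q$ for the centre of its cube.

For $t\in[\varepsilon,1]$, define $\PP_t$ as follows. The marked black and white nuclei have intensities $be^{\varepsilon(1-t)}$ and $e^{-\varepsilon(1-t)}$. Independently, each box has label $1$ with probability $t$ and label $0$ otherwise. A white nucleus $\xi$ carries the function
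$$
g_\xi=\begin{cases}
\theta f_\xi,&\text{if its box has label }0,\\
\max(\theta f_\xi,f^m_\xi),&\text{if its box has label }1.
\end{cases}
$$
To reduce to finitely many boxes, fix $T>0$ and a compact set $Y_0\subset\XX$, and discard the black nuclei outside $Y_0$. A point $u$ is black if some black nucleus $x$ satisfies
\begin{equation}\label{eq:black}
f^m_x(u)\leq Ty(u)\qquad\text{and}\qquad f_x^m(u)\leq g_\xi(u)\quad\text{for all white }\xi.
\end{equation}
The black set is a finite union of compact convex sets and lies in a deterministic compact subset of $\HH^d$. It grows when a label changes from $0$ to $1$, and we include this change in the notion of an increasing event.

Let $A(a,r,R)$ be the event that a black path crosses $(a,r,R)$ after the white nuclei of size greater than $R$ have been deleted. It depends on finitely many boxes. We claim that, for small $\sigma$ and all $T$ and $Y_0$,
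\begin{equation}\label{eq:claim}
\PP_t(A(a,r,R))\leq\psi(R/r)\qquad\text{for all $t\in[\varepsilon,1]$, all $a$, and $0<r\leq R/2$.}
\end{equation}
At $t=1$ we have $g_\xi\geq f_\xi^m$. Letting $T\uparrow\infty$ and $Y_0\uparrow\XX$ in \eqref{eq:claim} therefore proves the proposition.

\emph{Step 2: the initial value and the induction.}
Take $t=\varepsilon$ and delete the white nuclei in boxes with label $1$. On non-empty configurations, the remaining white content of a box has density $1-\varepsilon$ with respect to its original Poisson law. On the same configurations, an independent $(1-2\varepsilon)$-thinning has density at most $(1-2\varepsilon)\exp(2\varepsilon\sigma^{d-1})\leq1-\varepsilon$. Hence the remaining white nuclei can be coupled to contain such a thinning. Since $f_x^m\geq f_x$ and $\theta\leq2$, it follows from \eqref{eq:scaling} and \eqref{eq:reference} that \eqref{eq:claim} holds at $t=\varepsilon$.

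If $R$ is smaller than the least possible height of a black point, then $A(a,r,R)$ is empty. By induction, we may therefore fix $G=A(a,r,R)$ and assume \eqref{eq:claim} for all outer radii at most $R/2$. It suffices to show that $\PP_t(G)$ is non-increasing. Russo's formula gives
\begin{equation}\label{eq:russo}
\frac{\dd}{\dd t}\PP_t(G)=\sum_Q\Delta_Q-\varepsilon I.
\end{equation}
Here $I$ is the expected total number of nuclei pivotal for $G$, and $\Delta_Q=\EE_t[G^1-G^0]$, where $G^j$ denotes $G$ with the label of $Q$ set to $j$. Only boxes of scale at most $R$ contribute.

\emph{Step 3: a pivotal label forces a crossing.}
Fix a box $Q$ of scale $\ell\leq R$, and set
$$
r_Q=(d+2)\sigma\ell,\qquad \mathcal A_Q=\{u:r_Q\leq|u-a_Q|\leq K_0r_Q\}.
$$
For small $\sigma$ we have $K_0r_Q<\ell/4\leq R/4$. If $\xi\in Q$ has size $\rho$, then $f^m_\xi\leq\theta f_\xi$ at Euclidean distance at least $\sigma\rho$ from its cusp. Thus the label of $Q$ only affects colours in $\{|u-a_Q|<r_Q\}$. Moreover, $g_\xi\leq s_Q:=C_1\sigma r_Q$ on $\mathcal A_Q$, for a suitable constant $C_1$.

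Let $\mathcal B_Q$ be the set of $u\in\mathcal A_Q$ for which some black nucleus $x$ satisfies both $f_x^m(u)\leq s_Q$ and \eqref{eq:black}, where only white nuclei of size at most $K_0r_Q$ are taken into account. Let $F$ be the event that a path in $\mathcal B_Q$ crosses $(a_Q,r_Q,K_0r_Q)$. The set $\mathcal B_Q$ does not depend on the label or the white content of $Q$. The event $F$ is increasing, and $\PP_t(F)\leq\psi(K_0)\leq1/2$ by the induction hypothesis.

Suppose that $G^1\neq G^0$. Then $Q$ contains a white nucleus of size at most $R$, and a path realising $G^1$ meets $B(a_Q,r_Q)$. This path has Euclidean diameter at least $R/2>2K_0r_Q$, so a part of it crosses $\mathcal A_Q$. That part lies in $\mathcal B_Q$. We conclude that $G^1-G^0\leq F$.

\emph{Step 4: an algorithm for $F$.}
Call a box $Q'$ of scale $\ell'$ \emph{small} if $\ell'\leq\sigma^{-1/2}r_Q$. For a small box put
$$
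z=C_2(\sigma\ell'/r_Q)^{1/2}\leq C_2\sigma^{1/4}.
$$
If $C_2$ is large enough, the function of every nucleus in $Q'$ exceeds $s_Q$ outside the \emph{zone} $B(a_{Q'},zr_Q)$. Hence $Q'$ affects $\mathcal B_Q$ only inside its zone.

All white nuclei relevant to $\mathcal B_Q$ lie in small boxes. A relevant black nucleus satisfies $m^2M^{-2}\rho\leq s_Q$, and hence $\rho\leq Cr_Q/\sigma$. Its cusp then lies within distance $K_0r_Q+\sqrt{s_Q\rho}\leq Cr_Q$ of $a_Q$. Let $L=L_Q$ be the set of black nuclei outside the small boxes which satisfy these two bounds. Then
\begin{equation}\label{eq:L}
\Lambda(L_Q)\leq C\sigma^{(d-1)/2},\qquad \#\{Q:x\in L_Q\}\leq C\log(1/\sigma)\quad\text{for all }x.
\end{equation}

As coordinates we take the content of $L$, the black content of each relevant small box, and the white content of each such box together with its label. Everything else forms one further coordinate, which is never revealed.

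We explore from a random sphere, as in \cite{DRT}. Let $\Sigma$ be the hemisphere with centre $a_Q$ and radius uniform in $[r_Q,2r_Q]$. First reveal $L$. Then keep revealing a coordinate whose zone meets $\Sigma$, or contains the endpoint of a path from $\Sigma$ whose other points are already known to lie in $\mathcal B_Q$. When this stops, no path in $\mathcal B_Q$ starting on $\Sigma$ enters an unrevealed zone, so $F$ is determined.

The sphere containing $\Sigma$ passes within distance $\sqrt z\,r_Q$ of $a_{Q'}$ with probability at most $2\sqrt z$. Otherwise, a coordinate of $Q'$ is revealed only if $A(a_{Q'},zr_Q,\sqrt z\,r_Q)$ occurs. By the induction hypothesis, its probability of being revealed satisfies
\begin{equation}\label{eq:reveal}
\delta(Q',Q)\leq2\sqrt z+\psi(z^{-1/2}).
\end{equation}
It is zero unless the zone of $Q'$ meets $\mathcal A_Q$.

\emph{Step 5: the influences.}
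Let $\chi$ be the white content of $Q$. If $\chi=\emptyset$, then $G^1=G^0$. Otherwise we apply Lemma~\ref{le:cov} conditionally on $\chi$, and then average over $\chi$. The label of $Q$ equals $1$ with probability at least $\varepsilon$. For a coordinate $i$ of a small box $Q'$, Lemma~\ref{le:delete} therefore gives
$$
\EE_\chi\Inf_i(G^1)\leq\varepsilon^{-1}\Inf_i(G)\leq C\,I(Q').
$$

For the coordinate $L$ we have $\Inf_L(G^1)\leq2\,\EE[G^1-G^1_{-L}\mid\chi]$. Let the subscript $-\chi$ denote deletion of $\chi$, and let $N$ be the event that $L$ contains a nucleus. By monotonicity,
$$
G^1-G^1_{-L}\leq(G_{-\chi}-G_{-\chi-L})+N\,(G_{-\chi-L}-G^1_{-L}).
$$
The first bracket is independent of $\chi$. Its expectation equals that of $G-G_{-L}$ given $\chi=\emptyset$, and is thus at most $C\,I(L)$. The second bracket is independent of $N$. Its expectation equals that of $G_{-\chi}-G$ given that $L$ is empty and $Q$ has label $1$, and is thus at most $C\,I(Q)$. Since $\PP_t(\chi\neq\emptyset)\leq\sigma^{d-1}$, we obtain from \eqref{eq:L} that
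$$
\Delta_Q\leq C\sum_{Q'\text{ small}}\delta(Q',Q)\,I(Q')+C\sigma^{d-1}I(L_Q)+C\sigma^{(d-1)/2}I(Q).
$$

We now sum over $Q$. Fix $Q'$ of scale $\ell'$ and an integer $j\geq0$. Among the boxes $Q$ with $2^j\leq r_Q/(\sigma^{1/2}\ell')<2^{j+1}$, at most $C$ have $\delta(Q',Q)\neq0$. For these, $z\leq z_j:=C_2\sigma^{1/4}2^{-j/2}$. Hence \eqref{eq:L} and \eqref{eq:reveal} yield
$$
\sum_Q\Delta_Q\leq C\Bigl(\sum_{j\geq0}\bigl(z_j^{1/2}+\psi(z_j^{-1/2})\bigr)+\sigma^{d-1}\log\frac1\sigma+\sigma^{(d-1)/2}\Bigr)I.
$$
By Lemma~\ref{le:sum}, the coefficient of $I$ tends to zero with $\sigma$. For small $\sigma$, the derivative \eqref{eq:russo} is therefore non-positive. This proves \eqref{eq:claim}.
\end{proof}

\section{A local criterion for uniqueness}\label{sec:upper}
In this section we assume $d\geq3$ and prove Theorem~\ref{thm:general}. The main step, Proposition~\ref{prop:gap}, serves the purpose that property (T) serves in \cite{LS,GR}. The isometry group of $\HH^d$ does not have that property, so we use the independence of the Poisson process instead.

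\subsection{Sparse interfaces}
Fix a torsion-free cocompact lattice $\Gamma$ of isometries of $\HH^d$ \cite{Borel}, an orbit $V=\Gamma o$, and $\varrho>0$ such that the balls $D(v,\varrho)$, $v\in V$, cover $\HH^d$. Two points of $V$ are \emph{adjacent} if their balls intersect. This gives a one-ended, non-amenable Cayley graph of the hyperbolic group $\Gamma$.

A \emph{factor} is a measurable $\Gamma$-equivariant function of independent, identically distributed variables indexed by $V$. We allow further such variables to be added at any stage. The coloured tessellation $\mathcal L^d(\lambda\mu)$ is a factor, as one sees by cutting $\HH^d$ into fundamental domains. For a factor $S\subset V$ we write $\dens S=\PP(o\in S)$. We use the mass transport principle on $V$; see \cite[Chapter~8]{LyP}.

\begin{lemma}\label{le:fr}
For every $\eta>0$ there is $\varepsilon_1>0$ with the following property. Every factor $S\subset V$ with $\dens S\leq\varepsilon_1$ has a factor partition into finite classes such that the set $Z$ of points of $S$ adjacent to another class satisfies $\dens Z\leq\eta\dens S$.
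\end{lemma}

\begin{proof}
Hyperbolic groups are exact, so Fr\k{a}czyk's theorem \cite[Section~1.3]{Fr} applies. It states that for every $\eta'>0$ there are $k$ and $\varepsilon_1>0$ such that every factor $S$ with $\dens S\leq\varepsilon_1$ has an invariantly coupled subset, of density at most $\eta'\dens S$, whose removal leaves components with at most $k$ points. Treat the removed points as singletons. This gives an invariantly coupled partition of $S$.

We turn it into a factor by a rounding argument similar to that of \cite{Schramm}. Let $q(J)$ be the conditional probability, given $S$, that the finite set $J$ is a part. Give each $J$ an independent exponential clock of rate $q(J)$, and assign each $v\in S$ to the first ringing set that contains it. Given $S$, two points are assigned to different sets with at most twice the probability that they were in different parts. The lemma follows by taking $\eta'$ small.
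\end{proof}

The next lemma is related to the volume bound for hyperbolic convex hulls of Benjamini and Eldan \cite{BE}.

\begin{lemma}\label{le:hull}
For every finite $Z\subset V$ there is a finite union $H$ of pairwise disjoint compact convex sets which contains $D(v,\varrho)$ for all $v\in Z$, and which meets at most $C\,\#Z$ of the balls $D(v,\varrho)$, $v\in V$.
\end{lemma}

\begin{proof}
Let $W(E)$ be the invariant measure of the hyperplanes meeting $E$. A hyperplane meets a connected set if and only if it meets its convex hull. Start with the closed balls of radius $\varrho$ around $Z$, and repeatedly replace two intersecting sets by the convex hull of their union. We arrive at disjoint convex sets $H_i$ with $\sum_iW(H_i)\leq C\,\#Z$.

Almost every hyperplane is a hemisphere. Under the map that sends a hemisphere to its apex, the invariant measure is a multiple of hyperbolic volume. If $H_i$ meets $D(v,\varrho)$, it contains a segment of length $\varrho$ in $D(v,2\varrho)$. The hyperplanes meeting this segment have a fixed measure $c>0$. Those meeting $D(v,2\varrho)$ have finite measure, so for a large constant $R$ all but measure $c/2$ of them have their apex in $D(v,R)$. The balls $D(v,R)$ have bounded overlap. Hence $H_i$ meets at most $C\,W(H_i)$ of the balls $D(v,\varrho)$.
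\end{proof}

For a map $\phi$ on $V$, let $\partial\phi$ be the set of points having a neighbour with a different value of $\phi$.

\begin{proposition}\label{prop:gap}
There is $\varepsilon_0>0$, depending only on $\Gamma$, $o$ and $\varrho$, with the following property. Let $\phi$ be a factor which assigns a cluster of the coloured tessellation to each $v\in V$. If $\dens\partial\phi\leq\varepsilon_0$, then there is a factor which selects a single cluster.
\end{proposition}

\begin{proof}
We regard $\phi$ as taking values in the vector space $\mathbb A$ over $\mathbb F_2$ with the clusters as a basis. We show that every $\mathbb A$-valued factor $\phi$ with $\dens\partial\phi$ small enough can be replaced by a factor $\phi'$ with
\begin{equation}\label{eq:halve}
\dens\partial\phi'\leq\tfrac12\dens\partial\phi,\qquad\PP(\phi'(o)\neq\phi(o))\leq C\dens\partial\phi.
\end{equation}

Apply Lemma~\ref{le:fr} to $S=\partial\phi$, and fix a class $J$. For adjacent $v,w$, put $c_J(v,w)=\phi(v)+\phi(w)$ if $v,w\in J$, and $c_J(v,w)=0$ otherwise. Then $c_J$ sums to zero around every triangle that avoids $Z\cap J$. Indeed, suppose that $c_J$ is non-zero on one of its edges. The third vertex then belongs to $S$, and hence to $J$, because it is adjacent to a point of $J\setminus Z$.

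Let $H_J$ be the set given by Lemma~\ref{le:hull} for $Z\cap J$, and let $N_J$ consist of the $v\in V$ whose balls meet $H_J$. Since $d\geq3$, the complement $U$ of the finitely many disjoint compact convex sets forming $H_J$ is connected and simply connected. The function $c_J$ is a \v{C}ech cocycle for the cover of $U$ by the sets $D(v,\varrho)\cap U$, and the covering space that it defines is trivial. Hence there are locally constant $\mathbb A$-valued functions $g_v$ on these sets with $g_v+g_w=c_J(v,w)$ on overlaps.

For $v\notin N_J$, the function $g_v$ is a constant $g_J(v)$. The graph is one-ended, so after adding a common constant we may assume that $g_J$ has finite support. Put $g_J=0$ on $N_J$. Then
\begin{equation}\label{eq:primitive}
g_J(v)+g_J(w)=c_J(v,w)\qquad\text{for adjacent }v,w\notin N_J.
\end{equation}
Every edge leaving the support of $g_J$ meets $J\cup N_J$, and $\#N_J\leq C\,\#(Z\cap J)$. By non-amenability, the support of $g_J$ has at most $C\,\#J$ points. All choices can be made equivariantly, since non-empty finite subsets of $V$ have trivial stabilisers.

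By mass transport, the expected number of classes with $g_J(o)\neq0$ is at most $C\dens S$, and $\bigcup_JN_J$ has density at most $C\eta\dens S$. Thus $\phi'=\phi+\sum_Jg_J$ is well defined. On an edge avoiding $Z$, we have $\sum_Jc_J(v,w)=\phi(v)+\phi(w)$. By \eqref{eq:primitive}, $\phi'$ is therefore constant along every edge avoiding $\bigcup_JN_J$. This gives \eqref{eq:halve} for small $\eta$.

We now iterate. By the Borel--Cantelli lemma, the iterates stabilise at each point, and the limit is constant on $V$. If $\varepsilon_0$ is small, this constant equals $\phi(o)$ with positive probability. By ergodicity, it is almost surely a single cluster.
\end{proof}

\subsection{Uniqueness at low intensity}
The merging argument in the next lemma goes back to H\"aggstr\"om, Peres and Schonmann \cite{HPS}.

\begin{lemma}\label{le:merge}
If a factor selects a cluster of $\mathcal L^d(\lambda\mu)$ at parameter $p<1$, then $p_u^d(\lambda\mu)\leq p$.
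\end{lemma}

\begin{proof}
Couple all parameters by independent uniform variables on the cells. Let $p<p'<1$, and let $\mathcal C$ be the $p'$-cluster containing the selected one. It is unbounded, by mass transport. Suppose that $\mathcal K\neq\mathcal C$ is another unbounded $p'$-cluster. For each of the infinitely many $v\in V$ whose ball meets $\mathcal K$, consider the shortest chain of adjacent cells from a cell of $\mathcal K$ meeting $D(v,\varrho)$ to $\mathcal C$.

The minimal length of these chains is almost surely attained by infinitely many $v$. Otherwise, let each $v$ send unit mass to the finite set of minimisers. Some point then receives infinite mass, while the expected mass sent is at most the expected number of cells meeting $D(o,\varrho)$. This number is finite: the distance from $o$ to the generator of such a cell exceeds the distance to the nearest generator by at most a constant.

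The tessellation is locally finite and has bounded cells, so infinitely many of the minimal chains are pairwise disjoint. Hence $\mathcal K$ and $\mathcal C$ are almost surely joined at every parameter above $p'$. For two fixed points of $\HH^d$, the law of the parameter at which they become connected has at most countably many atoms. Taking the points from a countable dense set, we see that no such $\mathcal K$ exists almost surely, for all but countably many $p'>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $0<p<p_s^{d,*}$. For small $\lambda$, Proposition~\ref{prop:lower} shows that $\PP((0,1)\lra(0,K))\to0$ as $K\to\infty$, at $p$ and hence at all smaller parameters. If the unbounded cluster were unique, the Harris--FKG inequality would bound this probability from below. Thus $p_u^d(\lambda\mu)\geq p$.

For the upper bound, let $0<p_0<p<1$, where the ideal black set is almost surely connected at $p_0$. In the coupling of Lemma~\ref{le:repr}, let $\beta_m$ and $\omega_m$ be the minima of $f_x^m$ over the black and the white nuclei. By Dini's theorem, they converge locally uniformly to the positive functions $\beta_0$ and $\omega_0$ as $m\downarrow0$. Choose $\theta>1$ with $b\theta^{1-d}=p_0/(1-p_0)$. On any fixed compact set, with probability tending to one,
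\begin{equation}\label{eq:sandwich}
\{\theta^3\beta_0\leq\omega_0\}\subset\{\theta^2\beta_m\leq\omega_m\}\subset\{\theta\beta_0\leq\omega_0\}\subset\{\beta_m\leq\omega_m\}.
\end{equation}
The last set is the black set of $\mathcal L^d(\lambda\mu)$. By \eqref{eq:scaling}, the third is an ideal black set with parameter $p_0$, and is therefore connected. The second is a factor. For small $m$ it is almost surely non-empty, by ergodicity.

Let $\phi(v)$ be the cluster containing a point of the second set nearest to $v$, with ties broken equivariantly. Choose $R$ so that the first set meets $D(o,R)$ with probability at least $1-\varepsilon_0/3$. Choose $R'>R+4\varrho$ so that, with the same probability, all points of the third set in $D(o,R+4\varrho)$ are connected in that set within $D(o,R')$. If both events occur and \eqref{eq:sandwich} holds on $D(o,R')$, then $o\notin\partial\phi$. Hence $\dens\partial\phi\leq\varepsilon_0$ for small $\lambda$. Proposition~\ref{prop:gap} and Lemma~\ref{le:merge} give $p_u^d(\lambda\mu)\leq p$.
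\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:three}
In this section $d=3$, and we work only with the ideal model. It remains to show that $p_u^{3,*}\leq p_s^{3,*}$.

The dimension enters as follows. A path of unit Euclidean diameter passes beneath at least $c/\delta$ well-separated points at height $\delta$. A single black horoball joins such a point to a given point at height one with probability of order $\delta$. Two horoballs do so with probability of order $\delta\log(1/\delta)$. The logarithm suffices for a supercritical branching construction along the path.

\begin{lemma}\label{le:hit}
For every $\varepsilon\in(0,1)$ there is $q>0$ with the following property. If a deterministic path $\gamma$ crosses $(a,h,2h)$, then $\PP((a,h)\lra\gamma)\geq q$ in the ideal model with intensities $(\varepsilon,1)$.
\end{lemma}

\begin{proof}
Call a point \emph{clear} if it lies in no white horoball $O_\xi$. A given point is clear with probability $e^{-\pi/2}$. If two clear points lie in a black horoball $O_x$, then $f_x$ is below all white functions at both points. By convexity, the geodesic segment between them is black.

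For $u=(a,h)$, let $H(u)$ be the event that there are clear points $u=u_0,u_1,\ldots,u_n\in\gamma$ in $B(a,3h)$ such that consecutive points lie in a common black horoball with cusp within distance $4h$ of $a$. This event is increasing. We show that $\PP(H(u))\geq q$.

Let $\delta=2^{-J}$, with $J$ to be chosen large. We use induction on the least integer $N\geq1$ such that $y\geq\delta^Nh$ on $\gamma$, and by scaling we take $h=1$. Suppose first that $\gamma\cap B(a,2)$ contains a point of height at least $\delta$, as it does when $N=1$. Every horoball of size at least $9/\delta$ with cusp within distance $1$ of $a$ contains both this point and $u$. Hence $\PP(H(u))\geq q_0$ for some $q_0=q_0(\varepsilon,\delta)>0$.

Otherwise, put $k=\lfloor1/(20\delta)\rfloor$. For $1\leq i\leq k$, take a point of $\gamma$ at Euclidean distance $1+20\delta i$ from $a$, and let $a_i$ be its projection to the boundary. The points $a_i$ are at mutual distance at least $18\delta$, and $\gamma$ crosses $(a_i,\delta,2\delta)$. By induction, the events $H_i=H((a_i,\delta))$ have probability at least $q$.

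For $i\neq i'$, the events $H_i$ and $H_{i'}$ use disjoint sets of black nuclei. A white nucleus affects both only if its horoball meets $B(a_i,3\delta)$ and $B(a_{i'},3\delta)$. Its cusp is then within distance $3\delta+\sqrt{3\delta\rho}$ of both $a_i$ and $a_{i'}$, which forces $\rho\geq12\delta$. These nuclei have measure bounded by an absolute constant. Deleting them enlarges both events, makes them independent, and multiplies their probabilities by a bounded factor. Thus
\begin{equation}\label{eq:quasi}
\PP(H_i\cap H_{i'})\leq C_3\,\PP(H_i)\,\PP(H_{i'}).
\end{equation}

Next fix $i$, and for $1\leq j\leq J$ consider the pairwise disjoint sets of nuclei
\begin{align*}
X_j&=\{(a',\rho):2^{-j-1}<|a'-a_i|^2\leq2^{-j},\ 10\leq\rho\leq20\},\\
X'_j&=\{(a',\rho):|a'-a_i|^2\leq\delta2^{-j},\ 2^{1-j}\leq\rho<2^{2-j}\}.
\end{align*}
Their measures are constant multiples of $2^{-j}$ and $\delta2^j$. A horoball from $X_j$ contains $u$ and $(a_i,2^{-j})$. A horoball from $X_j'$ contains $(a_i,2^{-j})$ and $(a_i,\delta)$. Let $E_{ij}$ be the event that these three points are clear and that both $X_j$ and $X'_j$ contain a black nucleus. Then $\PP(E_{ij})\geq c\varepsilon^2\delta$, and $\PP(E_{ij}\cap E_{ij'})\leq C\delta^2$ for $j\neq j'$. For $J$ large, the event $E_i=\bigcup_jE_{ij}$ therefore satisfies
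$$
\PP(E_i)\geq c\varepsilon^2\delta J-C\delta^2J^2\geq2/k.
$$

Intersect each $H_i$ with an independent event so that its probability becomes exactly $q$. Since $E_i\cap H_i\subset H(u)$, the Harris--FKG inequality, \eqref{eq:quasi} and inclusion--exclusion give
$$
\PP(H(u))\geq2q-C_3k^2q^2.
$$
The choice $q=\min\{q_0,(C_3k^2)^{-1}\}$ closes the induction.
\end{proof}

We now apply the lemma to a random black path. Write $\PP_p$ for the law of the ideal model with parameter $p$.

\begin{lemma}\label{le:lift}
For $0<p<p'<1$ there is $c>0$ such that, for every closed set $E\subset\{u\in\HH^3:|u|\geq2\}$,
$$
\PP_{p'}((0,1)\lra E)\geq c\,\PP_p(B(0,1)\lra E).
$$
\end{lemma}

\begin{proof}
Let $\eta$ be the configuration with intensities $(b,1)$, where $b=p/(1-p)$. By monotone convergence, we may assume that $E$ is non-empty and compact, and restrict the paths on the right-hand side to a closed hyperbolic ball $D\supset E$.

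Let $\mathcal C(\eta)$ be the union of $E$ and the components of the black part of $D$ that meet $E$. Let $S(\eta)$ be the set of all $x\in\XX$ such that $f_x\leq\min_{x'\in\eta}f_{x'}$ at some point of $\mathcal C(\eta)$. Then $\zeta=\eta\cap S(\eta)$ consists of the finitely many nuclei whose cells meet $\mathcal C(\eta)$. Adding or deleting nuclei outside $S(\eta)$ does not change the diagram near $\mathcal C(\eta)$, so it changes neither $\mathcal C(\eta)$ nor $S(\eta)$. Consequently, a finite configuration $\zeta_0$ equals $\zeta$ if and only if
$$
\zeta_0\subset\eta\cap S(\zeta_0)\qquad\text{and}\qquad(\eta\setminus\zeta_0)\cap S(\zeta_0)=\emptyset.
$$
By the multivariate Mecke formula, given $\zeta$, the remaining nuclei form a Poisson process on the complement of $S(\zeta)$. Complete its white part by an independent Poisson process on $S(\zeta)$. This gives a Poisson process $\omega'$ with intensity measure $\Lambda$, independent of $\zeta$.

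Choose $\varepsilon\in(0,1)$ with $(b+2\varepsilon)/(1-\varepsilon)=p'/(1-p')$. Add to $\eta$ an independent black process $\beta'$ with intensity measure $\varepsilon\Lambda$, and recolour each white nucleus black with probability $\varepsilon$. The resulting black set has law $\PP_{p'}$.

Suppose that a black path $\gamma$ of $\eta$ joins $B(0,1)$ to $E$ in $D$. This event is determined by $\zeta$, and $\gamma$ can be chosen as a function of $\zeta$. By Lemma~\ref{le:hit}, with conditional probability at least $q$ there is a path $\gamma'$ from $(0,1)$ to $\gamma$ which is black for $(\beta',\omega')$.

Follow $\gamma'$ up to the first point $u$ at which the function of some white nucleus of $\zeta$ is at most all black functions of $\eta\cup\beta'$. If there is no such point, then $\gamma'$ is black for $\eta\cup\beta'$, and $(0,1)\lra E$. Otherwise, $\gamma'$ is black before $u$. Let $\xi$ be a white nucleus of $\zeta$ with the least value at $u$. This value is at most the minimum over $\beta'$, and hence at most the minimum over $\omega'$. Thus $u$ lies in the cell of $\xi$ in $\eta$, which is convex and meets $\mathcal C(\eta)$. With conditional probability $\varepsilon$ the nucleus $\xi$ is recoloured, and then again $(0,1)\lra E$. The lemma holds with $c=\varepsilon q$.
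\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $p_s^{3,*}<1$. Let $p_s^{3,*}<p<p'<p''<1$, so that $\inf_K\pi_p(K)>0$. For $K\geq2$, Lemma~\ref{le:lift} gives
$$
\PP_{p'}\bigl((0,1)\lra\{|u|\geq K\}\bigr)\geq c\,\pi_p(K).
$$
By inversion in the sphere of radius $\sqrt K$, the left-hand side equals $\PP_{p'}(B(0,1)\lra(0,K))$. A second application of the lemma yields
\begin{equation}\label{eq:lro}
\inf_{K\geq2}\PP_{p''}\bigl((0,1)\lra(0,K)\bigr)>0.
\end{equation}

Consider the event that for every $n$ there are $s<1/n$ and $s'>n$ with $(0,s)\lra(0,s')$. By \eqref{eq:lro}, it has positive probability at $p''$. It is invariant under the dilation $u\mapsto2u$, which acts on the Poisson process as a Bernoulli shift. Hence it has probability one. By isometry invariance, the corresponding statement holds for every fixed geodesic.

Now add two fixed black nuclei $x$ and $x'$ with distinct cusps, and consider the geodesic joining these cusps. At distance about $n$ along this geodesic towards the cusp of $x$, we have $f_x/y\leq Ce^{-n}$. The nuclei $\xi$ with $f_\xi/y\leq Ce^{-n}$ somewhere on a given unit segment have measure at most $C'e^{-2n}$. By the Borel--Cantelli lemma, the geodesic eventually lies in the cell of $x$. In the other direction, it eventually lies in the cell of $x'$. The preceding paragraph shows that the two cells almost surely belong to the same cluster.

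By the Mecke formula, the black set is almost surely connected at $p''$. Letting $p''\downarrow p_s^{3,*}$ gives $p_u^{3,*}\leq p_s^{3,*}$, and Theorem~\ref{thm:general} completes the proof.
\end{proof}

\end{document}
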